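\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\avn}{\frac{1}{N}\sum_{n=0}^{N-1}}
\newcommand{\avh}{\frac{1}{H}\sum_{h=1}^{H}}

\begin{document}
\title[Polynomial averages and compact extensions]{A short proof that polynomial averages converge to the product of integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frantzikinakis and Kra proved that in a totally ergodic system, multiple
ergodic averages along independent polynomials converge in $L^2$ to the
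product of the integrals. We give a short proof that uses no nilsystems, no
uniformity seminorms and no degree lowering. The main point is that the
conclusion lifts through compact extensions, by the Cauchy--Schwarz
inequality and Weyl's theorem.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The theorem of Frantzikinakis and Kra}

Bergelson \cite{B96} asked whether iterates of a totally ergodic
transformation along polynomials of distinct degrees are independent on
average. Frantzikinakis and Kra \cite{FK} showed that they are, and that a
weaker hypothesis on the polynomials suffices. Our purpose is to give a
simpler proof of their result.

A system $(X,\cX,\mu,T)$ is \emph{totally ergodic} if $T^r$ is ergodic for
every $r\geq1$. By an \emph{integer polynomial} we mean a polynomial that maps
$\bbZ$ into $\bbZ$. Integer polynomials $p_1,\ldots,p_k$ are
\emph{independent} if no nontrivial integer combination of them is constant.
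We write $Tf=f\circ T$ and
$$
A_N(f_1,\ldots,f_k)=\avn T^{p_1(n)}f_1\cdots T^{p_k(n)}f_k .
$$

\begin{theorem}[\cite{FK}]\label{T:main}
Let $(X,\cX,\mu,T)$ be a totally ergodic probability preserving system and
let $p_1,\ldots,p_k$ be independent integer polynomials. Then for all
$f_1,\ldots,f_k\in L^\infty(\mu)$,
\begin{equation}\label{E:main}
\lim_{N\to\infty}\Big\Vert A_N(f_1,\ldots,f_k)-\prod_{i=1}^k\int f_i\,d\mu
\Big\Vert_{L^2(\mu)}=0 .
\end{equation}
\end{theorem}

Bergelson \cite{B87} had settled the weakly mixing case, and Furstenberg and
Weiss \cite{FW} the pair $(n,n^2)$. The proof in \cite{FK} passes to
nilsystems, by the structure theory of Host and Kra \cite{HK1,HK2}, and then
applies an equidistribution theorem of Leibman \cite{L1}. The simplest proof
previously known to us is due to Frantzikinakis \cite{Fr}; see \cite{FKu} for
an extension to commuting transformations and \cite{Ku} for a survey. It
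starts from the fact that some Host--Kra seminorm controls the averages
\cite{HK2,L2}. It then lowers the order of this seminorm, adapting a technique
of Peluse \cite{P} and Peluse and Prendiville \cite{PP}, until only
eigenfunctions remain.

The argument below needs neither the seminorm estimates nor the degree
lowering. Besides basic measure theory, it quotes only the spectral theorem,
the mean ergodic theorem, and three classical results of van der Corput,
Koopman and von Neumann, and Weyl, which are stated where they are used.

\subsection{Reduction to a lifting problem}

We fix the system and the polynomials of Theorem~\ref{T:main}. Passing to the
shift on $(\bbC^k)^{\bbZ}$, with the two-sided stationary measure determined
by the process $(T^mf_1,\ldots,T^mf_k)_{m\geq0}$, we may assume that $X$ is a
standard probability space and that $T$ is invertible. Replacing $f_i$ by
$T^{p_i(0)}f_i$, we may assume that $p_i(0)=0$.

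As functions of $f_j$, both terms in \eqref{E:main} are linear and have $L^2$
norm at most $\|f_j\|_2\prod_{i\neq j}\|f_i\|_\infty$. Thus, when the other
functions are fixed, the validity of \eqref{E:main} is preserved by linear
combinations and by $L^2$ limits of $f_j$ within $L^\infty(\mu)$. We refer to
this as \emph{approximation}.

A \emph{factor} is a $\sigma$-algebra $\cY\subset\cX$ with $T^{-1}\cY=\cY$,
taken modulo null sets. We call a tuple of factors $(\cY_1,\ldots,\cY_k)$
\emph{good} if \eqref{E:main} holds whenever $f_i\in L^\infty(\cY_i)$ for all
$i$. A function $f\in L^\infty(\mu)$ is \emph{almost periodic over $\cY$} if
for every $\varepsilon>0$ there are functions $g_1,\ldots,g_r$ and
$\cY$-measurable functions $a_{l,h}$, all bounded by $1$, such that
\begin{equation}\label{E:ap}
\Big\Vert T^hf-\sum_{l=1}^r a_{l,h}\,g_l\Big\Vert_2\leq\varepsilon
\qquad\text{for every }h\in\bbZ .
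\end{equation}
This is the usual notion behind compact extensions, in essentially the form
used by Tao \cite{T}. We derive Theorem~\ref{T:main} from the following
statement:

\begin{theorem}\label{T:lift}
Let $(\cY_1,\ldots,\cY_k)$ be good. If $f_1$ is almost periodic over $\cY_1$
and $f_i\in L^\infty(\cY_i)$ for $i\geq2$, then \eqref{E:main} holds.
\end{theorem}

The derivation follows the scheme of Furstenberg's proof of Szemer\'edi's
theorem \cite{Fu,FKO}: take a maximal good tuple and show that only weakly
mixing extensions lie above it. The two facts this requires are known, and we
prove them in Sections~\ref{S:wm} and~\ref{S:ap}. The new step
(Section~\ref{S:eigen}) reduces Theorem~\ref{T:lift} to the case where
$f_2,\ldots,f_k$ are eigenfunctions. It was suggested by the principle that
eigenfunctions govern the disjointness properties of distal systems, which
goes back to Berg \cite{Be} (see also \cite{MRR}). Eigenfunctions are also the
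base case in \cite{Fr}, and we treat them in the standard way in
Section~\ref{S:weyl}.

\section{Reduction to a factor}\label{S:wm}

We say that $X$ is \emph{weakly mixing over} a factor $\cY$ if every
$f\in L^\infty(\mu)$ with $\bbE(f|\cY)=0$ satisfies
\begin{equation}\label{E:wm}
\lim_{H\to\infty}\avh\big\Vert\bbE(T^hf\cdot\bar f\,|\cY)\big\Vert_2^2=0 .
\end{equation}
The norms in \eqref{E:wm} are nonnegative and even in $h$. Hence for each
integer $c\neq0$, the averages over $h$ of
$\|\bbE(T^{ch}f\cdot\bar f\,|\cY)\|_2$ also tend to $0$.

Let $P$ be the additive group of integer polynomials vanishing at $0$. The
next result is due to Bergelson and Leibman \cite[Section 2]{BL}. Our proof is
a rearrangement of Bergelson's PET induction \cite{B87}, in which the only
parameter is the degree.

\begin{proposition}\label{P:wm}
Suppose that $X$ is weakly mixing over $\cY$. Let $q_1,\ldots,q_m\in P$ be
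distinct and nonzero, and let $f_1,\ldots,f_m\in L^\infty(\mu)$ with
$\bbE(f_j|\cY)=0$ for some $j$. Then
\begin{equation}\label{E:zero}
\avn\prod_{i=1}^mT^{q_i(n)}f_i\longrightarrow0\quad\text{in }L^2(\mu).
\end{equation}
\end{proposition}

We use the following form of van der Corput's lemma (see \cite{B87}):

\begin{theorem*}{\bf [van der Corput]}
Let $(v_n)$ be a bounded sequence in a Hilbert space and set
$\gamma_h=\limsup_N\big|\avn\langle v_{n+h},v_n\rangle\big|$. If
$\avh\gamma_h\to0$, then $\big\Vert\avn v_n\big\Vert\to0$.
\end{theorem*}

For the rest of this section, $X$ is weakly mixing over $\cY$. Call a set
$Q\subset P$ \emph{free} if
$$
\avn\int\prod_{i=1}^mT^{q_i(n)}f_i\,d\mu\longrightarrow0
$$
whenever $q_1,\ldots,q_m\in Q$ are distinct, the $f_i$ are bounded, and
$\bbE(f_j|\cY)=0$ for some $j$. The empty set is free, and so are subsets and
increasing unions of free sets. Since $T$ preserves $\mu$, every translate
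$Q+q$ of a free set is free.

Define an automorphism $\sigma$ of $P$ by $\sigma q(n)=q(n+1)-q(1)$, so that
$\sigma^hq(n)=q(n+h)-q(h)$. It fixes the linear polynomials. If
$\deg q=d\geq2$, the polynomials $\sigma^hq$ are pairwise distinct, as one
sees from the coefficient of $n^{d-1}$.

\begin{lemma}\label{L:step}
Let $Q$ be free, with $\sigma Q\subset Q$ and $0\notin Q$. Then
Proposition~\ref{P:wm} holds for $q_1,\ldots,q_m\in Q$, and $Q\cup\{0\}$ is
free.
\end{lemma}

\begin{proof}
We may assume that $|f_i|\leq1$. With $v_n=\prod_iT^{q_i(n)}f_i$ we have
$$
\langle v_{n+h},v_n\rangle=\int\prod_{i=1}^m
T^{\sigma^hq_i(n)}\big(T^{q_i(h)}f_i\big)\cdot T^{q_i(n)}\bar f_i\,d\mu .
$$
All the exponents $\sigma^hq_i$ and $q_i$ belong to $Q$. For large $h$, the
only coincidences among them are $\sigma^hq_i=q_i$ with $q_i$ linear, and we
merge the two terms in each such pair. If $q_j$ is not linear, the function
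carrying the exponent $q_j$ is $\bar f_j$, and so $\gamma_h=0$ because $Q$ is
free. If $q_j(n)=cn$, that function is $T^{ch}f_j\cdot\bar f_j$. As $Q$ is
free, we may replace it by its conditional expectation, and so
$$
\gamma_h\leq\big\Vert\bbE(T^{ch}f_j\cdot\bar f_j\,|\cY)\big\Vert_2 .
$$
In both cases $\avh\gamma_h\to0$, and \eqref{E:zero} follows.

For the second assertion, consider the average over $n$ of
$\int f_0\prod_{i=1}^mT^{q_i(n)}f_i\,d\mu$, where $q_1,\ldots,q_m\in Q$ are
distinct and one of $f_0,\ldots,f_m$ has conditional expectation $0$. By the
first assertion, replacing $f_1,\ldots,f_m$ in turn by their conditional
expectations changes the average by $o(1)$. Now $f_0$ is integrated against a
$\cY$-measurable function and can be replaced as well. The resulting average
is $0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:wm}]
Let $P_d\subset P$ be the subgroup of polynomials of degree at most $d$. We
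prove by induction on $d$:
\begin{quote}
\emph{If $Q$ is free, $\sigma Q\subset Q$ and $Q+P_d=Q$, then $Q\cup P_d$ is
free.}
\end{quote}
Since $P_0=\{0\}$, the case $d=0$ is contained in Lemma~\ref{L:step}. Let
$d\geq1$ and list the cosets $C_1,C_2,\ldots$ of $P_{d-1}$ in $P_d$. Each of
them is mapped into itself by $\sigma$, which preserves the coefficient of
$n^d$. We adjoin them to $Q$ one at a time. Suppose that
$Q'=Q\cup C_1\cup\cdots\cup C_{l-1}$ is free, and pick $q\in C_l$. The
translate $Q'-q$ is free, and it is the union of $Q$ and some of the cosets.
It therefore satisfies the hypotheses for $d-1$, and so $(Q'-q)\cup P_{d-1}$
is free. Translating back, $Q'\cup C_l$ is free. Taking the union over $l$
completes the induction.

With $Q=\emptyset$ we find that every $P_d$ is free. Hence so is
$P\setminus\{0\}$, and Lemma~\ref{L:step} applied to this set gives the
proposition.
\end{proof}

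\section{Reduction to an almost periodic function}\label{S:ap}

We need the dichotomy of Furstenberg \cite{Fu} and Zimmer \cite{Z} between
compact and weakly mixing extensions, and we include the standard proof.

\begin{lemma}\label{L:dich}
For every factor $\cY$ there is a factor $\cY^+\supset\cY$ such that
$L^\infty(\cY^+)$ is the set of functions almost periodic over $\cY$. If
$\cY^+=\cY$, then $X$ is weakly mixing over $\cY$.
\end{lemma}

\begin{proof}
The almost periodic functions form a vector space that contains
$L^\infty(\cY)$ and is closed under conjugation, under $T^{\pm1}$, and under
$L^2$ limits within $L^\infty(\mu)$. It is also closed under products. Indeed,
approximate $T^hf$ within $\varepsilon$ by a sum $s_h$ of $r$ terms as in
\eqref{E:ap}, and then $T^hf'$ within $\varepsilon/r$ by a sum $s_h'$. The
product $s_hs_h'$ is again a sum of this form, and since $|s_h|\leq r$, it is
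within $(\|f'\|_\infty+1)\varepsilon$ of $T^h(ff')$. Thus the sets with almost
periodic indicator form a factor $\cY^+\supset\cY$. If $f$ is real and almost
periodic, then $\mathbf 1_{\{f>t\}}$ is an $L^2$ limit of polynomials in $f$,
and so $f$ is $\cY^+$-measurable. The first assertion follows.

Suppose that $\cY^+=\cY$, and let $|f|\leq1$ and $\bbE(f|\cY)=0$. Let
$\mu=\int\mu_x\,d\mu(x)$ be the disintegration of $\mu$ over $\cY$. The
relative product $\tilde\mu=\int\delta_x\times\mu_x\,d\mu(x)$ is invariant
under $T\times T$. By the mean ergodic theorem, the kernels
$$
K_M(x,y)=\frac1M\sum_{m=1}^Mf(T^mx)\,\bar f(T^my)
$$
converge in $L^2(\tilde\mu)$ to a bounded invariant kernel $K$. Write
$(K*\phi)(x)=\int K(x,y)\phi(y)\,d\mu_x(y)$. By invariance,
$T^h(K*f)=K*T^hf$. For every $h$, this function differs in $L^2(\mu)$ by at
most $\|K-K_M\|_{L^2(\tilde\mu)}$ from
$$
K_M*T^hf=\frac1M\sum_{m=1}^M\bbE(T^m\bar f\cdot T^hf\,|\cY)\cdot T^mf .
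$$
Hence $K*f$ is almost periodic over $\cY$, and so it is $\cY$-measurable.
Therefore
$$
0=\int(K*f)\,\bar f\,d\mu=\lim_{M\to\infty}\frac1M\sum_{m=1}^M
\big\Vert\bbE(T^mf\cdot\bar f\,|\cY)\big\Vert_2^2 ,
$$
which is \eqref{E:wm}.
\end{proof}

\begin{proposition}\label{P:red1}
Theorem~\ref{T:lift} implies Theorem~\ref{T:main}.
\end{proposition}

\begin{proof}
Order the good tuples by inclusion in each coordinate. The tuple of trivial
factors is good, and by approximation, so is the coordinatewise join of a
chain of good tuples. By Zorn's lemma there is a maximal good tuple
$(\cY_1,\ldots,\cY_k)$.

By Theorem~\ref{T:lift}, the tuple $(\cY_1^+,\cY_2,\ldots,\cY_k)$ is good, and
so $\cY_1^+=\cY_1$. The order of the polynomials is immaterial, and so
$\cY_j^+=\cY_j$ for every $j$. By Lemma~\ref{L:dich}, $X$ is weakly mixing
over each $\cY_j$. The polynomials $p_i$ are distinct and nonzero, and so
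Proposition~\ref{P:wm} allows us to replace $f_j$ by $\bbE(f_j|\cY_j)$ in
\eqref{E:main}, for $j=1,\ldots,k$ in turn. The integrals are unchanged, and
\eqref{E:main} holds for the new functions because the tuple is good.
\end{proof}

\section{Reduction to eigenfunctions}\label{S:eigen}

For $f\in L^\infty(\mu)$, define $\delta_H(f)\geq0$ by
$$
\delta_H(f)^2=\frac1{H^2}\sum_{h,h'=1}^H\big|\langle T^hf,T^{h'}f\rangle\big| ,
$$
and call $f$ a \emph{weakly mixing function} if $\delta_H(f)\to0$. Such a
function has integral $0$, since $|\int f\,d\mu|\leq\delta_H(f)$. Conditioning
on the Kronecker factor of $\cY$ gives the classical decomposition (see
\cite{T}):

\begin{theorem*}{\bf [Koopman--von Neumann]}
Let $\cY$ be a factor of an ergodic system. Every $f\in L^\infty(\cY)$ can be
written as $f'+f''$ with $f',f''\in L^\infty(\cY)$, where $f'$ is an $L^2$
limit of linear combinations of eigenfunctions and $f''$ is weakly mixing.
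\end{theorem*}

Suppose that $f_2$ is weakly mixing in Theorem~\ref{T:lift}. Shifting all the
functions by $T^h$ does not change the size of the average, and by
\eqref{E:ap} it turns $f_1$ into a combination of a few fixed functions $g$. A
large average would thus make one sequence $g(T^{p_1(n)}x)$ correlate with
many other sequences, indexed by $h$. But these involve only the good tuple,
and so they are nearly orthogonal. The following Bessel type inequality makes
this precise.

\begin{lemma}\label{L:bessel}
Let $(\cY_1,\ldots,\cY_k)$ be good, with $k\geq2$. Let $g\in L^\infty(\mu)$,
let $a_1,\ldots,a_H\in L^\infty(\cY_1)$, and let $f_i\in L^\infty(\cY_i)$ for
$i\geq2$, all bounded by $1$. Then
$$
\limsup_{N\to\infty}\avh\big\Vert A_N(a_hg,T^hf_2,\ldots,T^hf_k)\big\Vert_1
\leq\delta_H(f_2).
$$
\end{lemma}

\begin{proof}
Put $u_{h,n}=T^{p_1(n)}a_h\prod_{i=2}^kT^{p_i(n)+h}f_i$. Fix $N$ and a point
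of $X$, at which we evaluate all functions. For suitable numbers $c_h$ of
modulus $1$,
$$
F_N:=\avh\big|A_N(a_hg,T^hf_2,\ldots,T^hf_k)\big|
=\avn T^{p_1(n)}g\cdot\avh c_hu_{h,n}.
$$
The Cauchy--Schwarz inequality in $n$ removes $g$ and gives
$$
F_N^2\leq\avn\Big|\avh c_hu_{h,n}\Big|^2
\leq\frac1{H^2}\sum_{h,h'=1}^H\Big|\avn u_{h,n}\,\bar u_{h',n}\Big| .
$$
The last average over $n$ is
$$
A_N\big(a_h\bar a_{h'},\ T^hf_2\cdot T^{h'}\bar f_2,\ \ldots,\
T^hf_k\cdot T^{h'}\bar f_k\big).
$$
Since the tuple is good, it converges in $L^2(\mu)$ to the constant
$\langle a_h,a_{h'}\rangle\prod_{i=2}^k\langle T^hf_i,T^{h'}f_i\rangle$, whose
modulus is at most $|\langle T^hf_2,T^{h'}f_2\rangle|$. Integrating over $X$,
we get $\limsup_N\|F_N\|_2\leq\delta_H(f_2)$. As $\|F_N\|_1\leq\|F_N\|_2$,
the lemma follows.
\end{proof}

\begin{example}
Let $T(x,y)=(x+\alpha,y+2x+\alpha)$ on $\bbT^2$, with $\alpha$ irrational, and
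let $\cY$ be the factor generated by $x$. Write $e(t)=e^{2\pi it}$. The
function $f=e(y)$ satisfies $T^hf=a_hf$ with $a_h=e(2hx+h^2\alpha)$, and so it
is almost periodic over $\cY$. Its shifts are orthogonal, and so
$\delta_H(f)=H^{-1/2}$. If $k=2$ and $(\cY,\cX)$ is good, the lemma with
$g=f_2=f$ gives $\limsup_N\|A_N(f,f)\|_1\leq H^{-1/2}$ for every $H$.
\end{example}

\begin{proposition}\label{P:red2}
To prove Theorem~\ref{T:lift}, it suffices to prove \eqref{E:main} when
$f_1\in L^\infty(\mu)$ and $f_2,\ldots,f_k$ are eigenfunctions.
\end{proposition}

\begin{proof}
Let $f_1,\ldots,f_k$ be as in Theorem~\ref{T:lift}. For $i\geq2$, decompose
$f_i=f_i'+f_i''$ in $L^\infty(\cY_i)$ and expand the average. The term with
$f_1,f_2',\ldots,f_k'$ satisfies \eqref{E:main} by the case of eigenfunctions
and approximation. Every other term contains a weakly mixing function. So
after relabeling and scaling, we may assume that $f_2$ is weakly mixing and
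that $|f_i|\leq1$ for $i\geq2$. We must show that $A_N(f_1,\ldots,f_k)\to0$.

Given $\varepsilon>0$, choose $g_1,\ldots,g_r$ and $a_{l,h}$ for $f_1$ as in
\eqref{E:ap}. Since $T$ preserves $\mu$, for every $H$ we have
\begin{align*}
\|A_N(f_1,\ldots,f_k)\|_1
&=\avh\big\Vert A_N(T^hf_1,\ldots,T^hf_k)\big\Vert_1\\
&\leq\varepsilon+\sum_{l=1}^r\avh
\big\Vert A_N(a_{l,h}g_l,T^hf_2,\ldots,T^hf_k)\big\Vert_1 .
\end{align*}
By Lemma~\ref{L:bessel}, the upper limit as $N\to\infty$ is at most
$\varepsilon+r\delta_H(f_2)$. Letting $H\to\infty$ and then
$\varepsilon\to0$ shows that the averages tend to $0$ in $L^1(\mu)$. They are
uniformly bounded, and so they also tend to $0$ in $L^2(\mu)$.
\end{proof}

\section{Convergence for eigenfunctions}\label{S:weyl}

It remains to treat eigenfunctions. Only here do we need total ergodicity and
the full strength of independence. The tool is Weyl's theorem \cite{W}:

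\begin{theorem*}{\bf [Weyl]}
If $p$ is a real polynomial and some coefficient of $p$ other than the
constant term is irrational, then $\avn e(p(n))\to0$.
\end{theorem*}

\begin{proof}[Proof of Theorem~\ref{T:lift}]
By Proposition~\ref{P:red2}, we may assume that $Tf_i=e(t_i)f_i$ for $i\geq2$.
By ergodicity $|f_i|$ is constant for these $i$, and we normalize it to be
$1$. If $\nu$ is the spectral measure of $f_1$, then
\begin{equation}\label{E:spec}
\|A_N(f_1,\ldots,f_k)\|_2^2=\int_{[0,1)}\Big|\avn
e\Big(\sum_{i=1}^kt_ip_i(n)\Big)\Big|^2\,d\nu(t_1).
\end{equation}
By independence, the nonconstant coefficients of $p_1,\ldots,p_k$ form a
rational matrix of rank $k$. So $t_1,\ldots,t_k$ are rational linear
combinations of the nonconstant coefficients of $\sum_it_ip_i$. By Weyl's
theorem, the integrand in \eqref{E:spec} tends to $0$ unless all of
$t_1,\ldots,t_k$ are rational.

If $t_i$ is irrational for some $i\geq2$, then $\int f_i\,d\mu=0$, and
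\eqref{E:spec} tends to $0$ by bounded convergence. Otherwise
$f_2,\ldots,f_k$ are constant, by total ergodicity. We can then subtract a
constant from $f_1$ and assume that $\int f_1\,d\mu=0$. Using total ergodicity
again, $f_1$ is orthogonal to all eigenfunctions whose eigenvalue is a root of
unity. Hence $\nu$ gives no mass to the rationals, and \eqref{E:spec} again
tends to $0$. In both cases \eqref{E:main} holds.
\end{proof}

By Proposition~\ref{P:red1}, this completes the proof of
Theorem~\ref{T:main}.

\medskip

The equidistribution statement through which Theorem~\ref{T:main} is proved in
\cite{FK} can now be read off from it. Let $T$ be a totally ergodic
translation on a nilmanifold $X$. Leibman \cite{L1} showed that the averages
of a continuous function along any polynomial orbit in a nilmanifold converge.
Applied to $X^k$, this shows that $A_N(f_1,\ldots,f_k)$ converges at every
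point when the $f_i$ are continuous, and Theorem~\ref{T:main} identifies the
limit almost everywhere. Letting the $f_i$ range over a countable dense subset
of $C(X)$, we conclude that $(T^{p_1(n)}x,\ldots,T^{p_k(n)}x)$ is uniformly
distributed in $X^k$ for almost every $x$.

\end{document}
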